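\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
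\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title{K-moduli of quartic del Pezzo pairs via optimal destabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J45, 14L24, 14D23}

\begin{document}

\begin{abstract}
We give a short proof that the K-moduli stack of quartic del Pezzo surfaces with an anticanonical divisor is isomorphic to a VGIT stack of pencils of quadrics and hyperplanes in $\PP^4$. The theorem is due to Papazachariou for boundary coefficients below $\frac14$, and to Martinez-Garcia--Papazachariou--Zhao in general. Our proof treats all coefficients at once. It replaces the computer-assisted classification of GIT orbits by one lemma on Kempf's optimal one-parameter subgroup. Separately, we find all the walls by hand, including one that is absent from the earlier lists.
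\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

K-polystable log Fano pairs have proper moduli spaces, which change by wall crossings as the coefficient of the boundary varies \cite{ADL24}. The general construction says little about which pairs actually occur. In examples, this is usually settled by identifying the K-moduli space with a GIT quotient. Mabuchi--Mukai \cite{MM93} did so for del Pezzo surfaces of degree $4$. Their approach grew into the moduli continuity method of Odaka--Spotti--Sun \cite{OSS16}, which was applied to intersections of two quadrics in any dimension in \cite{SS17}, and to cubic surfaces with a hyperplane section in \cite{GMGS21}.

This paper concerns the K-moduli stack $\cM^K(\beta)$ of pairs $(S,(1-\beta)D)$ which can be smoothed to a del Pezzo surface of degree $4$ with an anticanonical curve. On the GIT side, let $\cM^{GIT}(t)$ be the stack of $t$-semistable pairs consisting of a pencil of quadrics and a hyperplane in $\PP^4$. We write $\oM^K(\beta)$ and $\oM^{GIT}(t)$ for the good moduli spaces. We give a new proof of the following.

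\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
For every $\beta\in(0,1)\cap\QQ$, the anticanonical embedding induces isomorphisms
\[
\cM^K(\beta)\cong\cM^{GIT}(t(\beta)),\qquad \oM^K(\beta)\cong\oM^{GIT}(t(\beta)),\qquad\text{where}\quad t(\beta)=\frac{6(1-\beta)}{6-\beta}.
\]
\end{theorem}

For $\beta>\frac34$ this is the main theorem of Papazachariou \cite[Theorem 1.1]{Pap22}. It was extended to all $\beta$ by Martinez-Garcia--Papazachariou--Zhao \cite[Theorem 1.1]{MPZ24}. By a separate argument with binary forms, we also recover the position of the first wall \cite[Corollary 1.2]{Pap22} and locate the others.

\begin{corollary}[see Corollary \ref{cor:walls}]
The walls of $\cM^K(\beta)$ are $\beta=\frac67,\frac34,\frac23,\frac6{11},\frac12,\frac38$. The first one corresponds to $t=\frac16$.
\end{corollary}

The value $\beta=\frac6{11}$ is not listed in \cite{Pap22,MPZ24}; see Remark \ref{rem:A4}.

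\subsection*{From K-stability to GIT stability}
The difficult step in Theorem \ref{thm:intro} is to show that K-semistable pairs are GIT semistable. For hypersurfaces this follows from an argument of Paul--Tian \cite{PT06}: a one-parameter subgroup gives a test configuration, whose Donaldson--Futaki invariant is a multiple of the Hilbert--Mumford weight. For pencils of quadrics the argument breaks down. The limit pencil may have a fixed component, and then the family of base loci is not flat.

Without boundary, this problem is addressed in \cite[Appendix]{SS17}. For pairs, it is resolved in \cite[\S7]{Pap22} by using the explicit description of the VGIT quotients in every chamber. That description rests on a computer search for maximal destabilising families and on a case analysis by Segre symbols \cite[\S\S3, 4, 6]{Pap22}. As explained in \cite[\S1]{Pap22}, the resulting implication is also an input to \cite{MPZ24}.

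Our observation is that the problem disappears if one uses Kempf's optimal one-parameter subgroup \cite{Kem78}. Its weight vector lies in the weight polytope of the limit. If the limit pencil had a fixed component, the weights would be so unbalanced that the original pencil would already contain a reducible quadric (Lemma \ref{lem:key}). So no orbits need to be classified. The slope $t(\beta)$ is then read off from a Koszul complex (Lemma \ref{lem:DF}). An inequality suffices there, so we need not control the limit of the hyperplane section, nor construct and extend a CM line bundle.

\subsection*{The moduli continuity method}
The rest of the proof follows the known strategy of \cite{OSS16,GMGS21,ADL24,Pap22,MPZ24}. A local volume bound shows that K-semistable limits are intersections of two quadrics, and properness of the K-moduli space shows that every GIT semistable pair occurs. The facts on K-stability that we take from the literature are all stated in Section \ref{sec:prelim}. No result of \cite{Pap22} or \cite{MPZ24} is used, nor is the description of the moduli space without boundary.

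\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the background. Section \ref{sec:VGIT} sets up the GIT problem and proves the lemma on optimal subgroups. In Section \ref{sec:DF} we deduce that K-stability implies GIT stability, and in Section \ref{sec:main} we prove Theorem \ref{thm:intro}. Section \ref{sec:walls}, which is not needed for that proof, determines the walls.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and fix $\beta\in(0,1)\cap\QQ$. In this section, $S$ is a normal projective surface with $-K_S$ ample and $\QQ$-Cartier, and $D\sim_\QQ-K_S$ is an effective Weil divisor.

Let $L$ be an ample line bundle proportional to $-K_S$. Let $(\cS,\cL)\to\mathbb{A}^1$ be a test configuration for $(S,L)$, not necessarily normal, and let $\cD$ be the scheme-theoretic closure of $D\times\mathbb{G}_m$. For $m\gg0$, write the dimensions and the total $\mathbb{G}_m$-weights of $H^0(\cS_0,\cL^m)$ and $H^0(\cD_0,\cL^m)$ as
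\begin{align*}
N(m)&=a_0m^2+a_1m+\cdots, & W(m)&=b_0m^3+b_1m^2+\cdots,\\
\tilde N(m)&=\tilde a_0m+\cdots, & \tilde W(m)&=\tilde b_0m^2+\cdots.
\end{align*}
Signs are as in \cite{BHJ17}: if the test configuration comes from a decreasing filtration $F$ of the section ring, then $F^r/F^{r+1}$ has weight $r$.

\begin{definition}[see {\cite[\S2.1]{ADL24}}]
The \emph{Donaldson--Futaki invariant} is
\begin{equation}\label{eq:DF}
\DF_\beta(\cS,\cL)=2\,\frac{a_1b_0-a_0b_1}{a_0^2}+(1-\beta)\,\frac{a_0\tilde b_0-\tilde a_0b_0}{a_0^2}.
\end{equation}
The pair $(S,(1-\beta)D)$ is \emph{K-semistable} if $\DF_\beta\geq0$ for all normal test configurations. It is \emph{K-polystable} if, in addition, equality holds only when $(\cS,\cD)\cong(S,D)\times\mathbb{A}^1$.
\end{definition}

K-semistable pairs are klt (see \cite[\S2.1]{ADL24}). Our test configurations need not be normal, so we record a standard fact.

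\begin{lemma}\label{lem:nonnormal}
If $(S,(1-\beta)D)$ is K-semistable, then $\DF_\beta(\cS,\cL)\geq0$ for every test configuration. If it is K-polystable, $\cS$ is Cohen--Macaulay and $\DF_\beta(\cS,\cL)=0$, then $(\cS,\cD)\cong(S,D)\times\mathbb{A}^1$.
\end{lemma}
\begin{proof}
By \cite[Proposition 3.15]{BHJ17}, normalising $\cS$ does not increase the first summand of \eqref{eq:DF}, and strictly decreases it unless $\cS$ is regular in codimension one. The second summand is unchanged by the projection formula, since $b_0$ and $\tilde b_0$ are given by top self-intersections of $\cL$ on the compactifications of $\cS$ and $\cD$ over $\PP^1$. This proves the first claim. In the second, it shows that $\cS$ is normal by Serre's criterion, so the definition applies.
\end{proof}

The next result extends a theorem of Liu \cite{Liu18} to pairs.

\begin{theorem}[{\cite[Proposition 4.6]{LL19}}]\label{thm:volume}
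Let $(S,(1-\beta)D)$ be K-semistable. Let $v$ be a valuation centred at a closed point, with log discrepancy $A(v)$ with respect to this pair. Then
\[
(K_S+(1-\beta)D)^2\leq\tfrac94\,A(v)^2\vol(v).
\]
\end{theorem}

We call $(S,D)$ \emph{smoothable} if it is a fibre of a $\QQ$-Gorenstein family $(\cS,\cD)$ over a smooth curve whose other fibres are smooth del Pezzo surfaces of degree $4$ with smooth anticanonical curves. The K-moduli stack is defined as in \cite[\S3]{ADL24}. Fix a sufficiently divisible integer $q$. Consider the smoothable pairs $D\subset S\subset\PP^n$, embedded by $|-qK_S|$, for which $(S,(1-\beta)D)$ is K-semistable. They form a locally closed subset $Z$ of a product of two Hilbert schemes. Give $Z$ its reduced structure and set
\[
\cM^K(\beta)=[Z/\PGL(n+1)].
\]

\begin{theorem}[{\cite{BLX22,Xu20}, \cite[Theorem 1.1]{ADL24}}]\label{thm:Kmoduli}
K-semistability is Zariski open in $\QQ$-Gorenstein families of log Fano pairs over a normal base. The stack $\cM^K(\beta)$ has a proper good moduli space $\oM^K(\beta)$, whose closed points correspond to the K-polystable pairs.
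\end{theorem}

\begin{remark}\label{rem:nonempty}
The stack $\cM^K(\beta)$ is not empty. A smooth del Pezzo surface $S$ of degree $4$ is K\"ahler--Einstein \cite{Tia90}, hence K-semistable. By interpolation \cite[Proposition 2.13]{ADL24}, $(S,(1-\beta)D)$ is then K-semistable whenever $(S,D)$ is log canonical, for instance when $D\in|-K_S|$ is smooth.
\end{remark}

\section{VGIT of pencils of quadrics and a hyperplane}\label{sec:VGIT}

Let $V=H^0(\PP^4,\cO(1))$ and $G=\PGL(5)$. The variety
\[
\cR=\Gr(2,\Sym^2V)\times\Gr(1,V)
\]
parametrises pairs $p=(P,[h])$ of a pencil of quadrics and a hyperplane. Fix $t=b/a\in(0,1)\cap\QQ$. Let $\cR^{ss}_t$ be the semistable locus for the $\SL(5)$-linearised bundle $\cO(a,b)$, taken with respect to the Pl\"ucker polarisation. We set
\[
\cM^{GIT}(t)=[\cR^{ss}_t/G],\qquad \oM^{GIT}(t)=\cR^{ss}_t/\!\!/G.
\]

\subsection{The weight polytope}
Choose a basis $x_0,\dots,x_4$ of $V$ and a vector $w\in\QQ^5$, and give $x_i$ the weight $w_i$. For a non-zero form $f$, let $w(f)$ be the least weight of a monomial of $f$, and let $f_w$ be the sum of the terms of that weight. By Gaussian elimination, $P$ has generators $f,g$ such that $f_w,g_w$ are linearly independent. We always use such generators. Then $f_w\wedge g_w$ is the part of least weight of $f\wedge g$. Put
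\[
p_w=(\langle f_w,g_w\rangle,[h_w]),\qquad \nu_t(p,w)=w(f)+w(g)+t\,w(h).
\]

If $w$ is integral and $\sum w_i=0$, we identify it with the one-parameter subgroup $x_i\mapsto s^{w_i}x_i$. In this case $p_w$ is the limit of $p$ as $s\to0$. The Hilbert--Mumford criterion says that $p$ is $t$-semistable if and only if $\nu_t(p,w)\leq0$ for all bases and all one-parameter subgroups $w$.

Let $e_0,\dots,e_4$ be the standard basis of the Euclidean space $\mathbb{R}^5$. The \emph{weight polytope} $\Pi(p)$ is the convex hull of the points $I+J+te_k$, where $x^I\wedge x^J$ occurs in $f\wedge g$ and $x_k$ occurs in $h$. By construction,
\begin{equation}\label{eq:face}
\nu_t(p,w)=\min_{z\in\Pi(p)}z\cdot w,\quad\text{and the minimum is attained exactly on }\Pi(p_w).
\end{equation}
The polytope lies in the hyperplane $\sum z_i=4+t$, whose point nearest to the origin is $o=\frac{4+t}{5}(1,\dots,1)$. Hence $p$ is $t$-semistable if and only if $o\in\Pi(p)$ for every basis of $V$ (cf.\ \cite[Chapter 9]{Dol03}).

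\subsection{Optimal one-parameter subgroups}
Part (2) of the next lemma is the key step of the paper. The subgroup in its proof is Kempf's \cite{Kem78}, described by a nearest point as in \cite{Kir84}. Property \eqref{eq:claim} is a standard feature of that subgroup, and we include its proof.

\begin{lemma}\label{lem:key}
Let $0<t<1$ and $p=(P,[h])\in\cR$.
\begin{enumerate}
\item If $p$ is $t$-semistable, then the generators of $P$ are coprime.
\item If $p$ is $t$-unstable and every quadratic form in $P\setminus\{0\}$ is irreducible, then there is a one-parameter subgroup $w$ such that $\nu_t(p,w)>0$ and $f_w,g_w$ are coprime.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x_0$ divides both generators, then $z_0\geq2$ on $\Pi(p)$, so $o\notin\Pi(p)$.

(2) As the basis varies, only finitely many polytopes $\Pi(p)$ occur. Choose a basis for which $\Pi(p)$ is farthest from the origin, and let $w$ be the point of $\Pi(p)$ nearest to the origin. Then $w$ is rational and $\nu_t(p,w)=|w|^2$. Since $p$ is unstable, $|w|>|o|$. The vector $w-o$ has sum zero, gives the same initial forms as $w$, and satisfies
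\[
\nu_t(p,w-o)=|w|^2-|o|^2>0.
\]
So a positive multiple of $w-o$ is the required subgroup, provided that $f_w,g_w$ are coprime.

Take any basis of $V$ consisting of $w$-homogeneous forms, and reorder the entries of $w$ so that they are the weights of this basis. We claim that, in the new basis,
\begin{equation}\label{eq:claim}
w\in\Pi(p_w).
\end{equation}
Indeed, the grading has not changed, so neither has $\nu_t(p,w)$. Thus the new polytope $\Pi(p)$ lies in the half-space $z\cdot w\geq|w|^2$. By the maximality in our first choice, it contains a point of norm at most $|w|$. The only such point in the half-space is $w$. Now \eqref{eq:claim} follows from \eqref{eq:face}.

Suppose that $f_w=\ell\ell'$ and $g_w=\ell\ell''$ for linear forms $\ell,\ell',\ell''$. These are $w$-homogeneous, and $\ell',\ell''$ are independent. After possibly exchanging $f$ and $g$, we can choose a homogeneous basis with $x_0=\ell$ and $x_1=\ell'$ such that
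\[
f_w=x_0x_1,\qquad\langle f_w,g_w\rangle=\langle x_0x_1,x_0x_j\rangle,
\]
where either $j=0$, or $j=2$ and $w_1\geq w_2$. By \eqref{eq:claim},
\[
w=2e_0+e_1+e_j+ty\qquad\text{for some }y\in[0,1]^5.
\]
As $t<1$, this gives $w_0>w_1\geq w_2,w_3,w_4$. So every quadratic monomial not divisible by $x_0$ has weight at most $2w_1<w_0+w_1=w(f)$, and cannot occur in $f$. Hence $x_0$ divides $f$, a contradiction.
\end{proof}

\section{Donaldson--Futaki invariants of complete intersections and a hyperplane section}\label{sec:DF}

Let $\cR^\circ\subset\cR$ be the open set where the base locus $S$ of the pencil is a surface with at worst Du Val singularities. Such an $S$ is integral and is embedded by the complete linear system $|-K_S|$. In particular it lies in no hyperplane. Hence $D=S\cap\{h=0\}$ is an anticanonical divisor, and every quadric in the pencil is irreducible.

Futaki invariants of complete intersections have been computed in \cite{Lu99,ADV11}, and the slope $t(\beta)$ was found in \cite[\S7]{Pap22} from the CM line bundle. We need only the following estimate.

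\begin{lemma}\label{lem:DF}
Let $p\in\cR^\circ$ define the pair $(S,D)$, and let $w$ be a one-parameter subgroup such that $f_w,g_w$ are coprime. Then $w$ induces a Cohen--Macaulay test configuration $\cS\subset\PP^4\times\mathbb{A}^1$ with central fibre $\{f_w=g_w=0\}$, and
\[
\DF_\beta(\cS,\cO(1))\leq-\frac{6-\beta}{6}\,\nu_{t(\beta)}(p,w).
\]
\end{lemma}
\begin{proof}
Let $\cS$ be cut out by $s^{-w(f)}f(s^{w_0}x_0,\dots,s^{w_4}x_4)$ and the analogous polynomial for $g$. Every fibre is a complete intersection surface, so $\cS$ is Cohen--Macaulay and flat over $\mathbb{A}^1$. It corresponds to the filtration of $R=\CC[x_0,\dots,x_4]/(f,g)$ in which $F^r$ is spanned by the monomials of weight at least $r$, and $\gr R=\CC[x_0,\dots,x_4]/(f_w,g_w)$. We have $N(m)=2m^2+2m+1$ and $\tilde N(m)=4m$.

Put $\sigma=w(f)+w(g)$ and $\eta=w(h)$. Each $\Sym^mV$ has total weight zero. So the Koszul resolution of $\gr R$ gives
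\[
W(m)=-\sigma\binom{m+2}{4}+\sigma\binom{m}{4}=-\frac{\sigma}{6}\,m(m-1)(2m-1).
\]
Thus $b_0=-\sigma/3$ and $b_1=\sigma/2$.

The subscheme $\cD_0$ is defined by the ideal $\gr(hR)\subset\gr R$. Multiplication by $h$ is injective on $R$ and sends $F^r$ into $F^{r+\eta}$. So the degree $m$ part of this ideal has total weight at least $W(m-1)+\eta N(m-1)$. Therefore
\[
\tilde W(m)\leq W(m)-W(m-1)-\eta N(m-1),
\]
and $\tilde b_0\leq-\sigma-2\eta$. Substituting in \eqref{eq:DF},
\[
\DF_\beta=b_0-b_1+(1-\beta)\Big(\frac{\tilde b_0}{2}-b_0\Big)
\leq-\frac{5\sigma}{6}-(1-\beta)\Big(\frac{\sigma}{6}+\eta\Big)
=-\frac{6-\beta}{6}\big(\sigma+t(\beta)\eta\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:KtoGIT}
Let $p\in\cR^\circ$ define the pair $(S,D)$. If $(S,(1-\beta)D)$ is K-semistable (respectively K-polystable), then $p$ is $t(\beta)$-semistable (respectively $t(\beta)$-polystable).
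\end{theorem}
\begin{proof}
Put $t=t(\beta)$, and note that $0<t<1$. If $p$ is $t$-unstable, then Lemmas \ref{lem:key}(2) and \ref{lem:DF} give a test configuration with $\DF_\beta<0$. By Lemma \ref{lem:nonnormal}, the pair is not K-semistable.

Now let the pair be K-polystable, so that $p$ is $t$-semistable. By standard GIT \cite{Kem78}, there is a one-parameter subgroup $w$ such that $p_w$ is $t$-polystable. As $p_w$ is semistable and fixed by $w$, we have $\nu_t(p,w)=\nu_t(p_w,w)=0$. By Lemma \ref{lem:key}(1), applied to $p_w$, the forms $f_w,g_w$ are coprime. Lemmas \ref{lem:DF} and \ref{lem:nonnormal} then give $\DF_\beta=0$ and $(\cS_0,\cD_0)\cong(S,D)$. The divisor $\cD_0$ is contained in the divisor $\cS_0\cap\{h_w=0\}$. Both have degree $4$, so they are equal. Thus $p$ and $p_w$ define isomorphic anticanonically embedded pairs. They lie in the same $G$-orbit, so $p$ is $t$-polystable.
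\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first show that every K-semistable limit is defined by a point of $\cR^\circ$. For $\beta>\frac34$ this is in \cite[\S8]{Pap22}, and for all $\beta$ it is contained in \cite{MPZ24}. The method, which uses the multiplicity of $D$ in the volume bound, is that of the index bounds in \cite{ADL24,MPZ24}.

\begin{lemma}\label{lem:DuVal}
Let $(S,D)$ be smoothable, with $(S,(1-\beta)D)$ K-semistable. Then $(S,D)$ is isomorphic to the pair defined by a point of $\cR^\circ$.
\end{lemma}
\begin{proof}
Let $(\cS,\cD)$ be a smoothing. The divisor $K_\cS+\cD$ is trivial on the generic fibre. As all fibres are integral, it is linearly equivalent to a combination of fibres, and so is trivial after shrinking the base. Restricting to the smooth locus of $S$ gives $K_S+D\sim0$. Also $K_S^2=4$, so $(K_S+(1-\beta)D)^2=4\beta^2$.

Since $S$ is klt, each of its points is analytically of the form $\CC^2/\Gamma$, where $\Gamma\subset\GL(2)$ is finite and acts freely away from the origin. A rational $2$-form on $S$ with divisor $-D$ pulls back to a $\Gamma$-invariant form $dy_1\wedge dy_2/\varphi$, where $\varphi$ is a local equation of the preimage of $D$. Thus $\gamma^*\varphi=\det(\gamma)\varphi$ for all $\gamma\in\Gamma$. Let $k=\ord_0\varphi$.
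\begin{itemize}
\item If $k=0$, then evaluating at the origin gives $\det\gamma=1$.
\item If $k=1$, then the linear part of $\varphi$ shows that $\det\gamma$ is an eigenvalue of $\gamma$. The other eigenvalue is $1$, so $\gamma$ is the identity.
\item If $k\geq2$, then the valuation $v$ on $S$ induced by $\ord_0$ has $\vol(v)=1/|\Gamma|$ and $0<A(v)=2-(1-\beta)k\leq2\beta$. Theorem \ref{thm:volume} gives $4\beta^2\leq9\beta^2/|\Gamma|$. So $|\Gamma|\leq2$ and $\Gamma\subset\{\pm1\}$.
\end{itemize}
In all cases $\Gamma\subset\SL(2)$. So $S$ is a del Pezzo surface of degree $4$ with Du Val singularities. It is classical that $|-K_S|$ embeds such a surface in $\PP^4$ as an intersection of two quadrics (\cite{HW81}, \cite[\S8.6]{Dol12}). Since $D\sim-K_S$, it is a hyperplane section.
\end{proof}

The anticanonical embedding also works in families. Let $U\subset\cR^\circ$ be the set of points for which $(S,(1-\beta)D)$ is K-semistable. It is $G$-invariant, and it is open and non-empty by Theorem \ref{thm:Kmoduli} and Remark \ref{rem:nonempty}.

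\begin{lemma}\label{lem:stack}
The anticanonical embedding induces an isomorphism $\cM^K(\beta)\cong[U/G]$.
\end{lemma}
\begin{proof}
Let $\pi\colon\cS\to Z$ and $\cD\subset\cS$ be the universal families, which are flat over $Z$. By Lemma \ref{lem:DuVal} the fibres of $\pi$ are Gorenstein, so $\cL=\omega_{\cS/Z}^{-1}$ is a line bundle. On each fibre, $S$ and $D$ are complete intersections, and $\cO_S(1)$, $\cO_S(2)$, $\cO_D(1)$ have no higher cohomology. By cohomology and base change, $E=\pi_*\cL$ is locally free of rank $5$, the family $\cS$ embeds in $\PP(E)$, and
\[
\Sym^2E\to\pi_*\cL^2,\qquad E\to\pi_*(\cL|_\cD)
\]
are surjections of vector bundles, with kernels of ranks $2$ and $1$. The first kernel cuts out $\cS$ in $\PP(E)$ and the second cuts out $\cD$ in $\cS$, because this holds on fibres and $\cS,\cD$ are flat. The construction is $\PGL(n+1)$-equivariant, so it defines a morphism $\cM^K(\beta)\to[U/G]$.

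Conversely, consider the universal complete intersection over $U$ with its hyperplane section. Both are flat over $U$. Every fibre is smoothable, because $\cR^\circ$ is irreducible. The bundle of projective frames of the $q$-anticanonical systems is smooth, so its map to the product of Hilbert schemes factors through $Z$. This construction is also equivariant, and defines a morphism $[U/G]\to\cM^K(\beta)$.

An object of either stack is a family of pairs, from which the ambient projective bundle is recovered as $\PP(\pi_*\omega^{-1})$ or $\PP(\pi_*\omega^{-q})$. Both morphisms preserve the family of pairs, so they are mutually inverse.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)\cap\QQ$ and $t=t(\beta)$. Then $U=\cR^{ss}_t$. Consequently $\cM^K(\beta)\cong\cM^{GIT}(t)$ and $\oM^K(\beta)\cong\oM^{GIT}(t)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:KtoGIT}, $U\subset\cR^{ss}_t$. With Lemma \ref{lem:stack}, this gives an open immersion $\cM^K(\beta)\to\cM^{GIT}(t)$. It descends to a morphism $\phi\colon\oM^K(\beta)\to\oM^{GIT}(t)$ by the universal property of good moduli spaces \cite[Theorem 6.6]{Alp13}. As $U$ is dense in $\cR$ and $\oM^K(\beta)$ is proper, $\phi$ is surjective.

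Let $p'\in\cR^{ss}_t$. By surjectivity, some K-polystable $p\in U$ has the same image in $\oM^{GIT}(t)$ as $p'$. By Theorem \ref{thm:KtoGIT}, $G\cdot p$ is the unique closed orbit over this point, so $p\in\overline{G\cdot p'}$. Since $U$ is open and $G$-invariant, $p'\in U$. Hence $U=\cR^{ss}_t$. The two stacks are therefore isomorphic, and so are their good moduli spaces.
\end{proof}

\section{The wall crossings}\label{sec:walls}

The proof above did not require a list of the semistable pairs. We now obtain one by hand. The moduli of quartic del Pezzo surfaces is classically described by the discriminant of the pencil, a binary quintic \cite{MM93,HKT13}. For pairs, we add the discriminant of the pencil restricted to the hyperplane.

Let $Q(u,v)$ be the symmetric matrix of $uf+vg$, and regard $h$ as a column vector. Define a binary quintic and a binary quartic by
\[
\Delta=\det Q,\qquad\delta=h^T\adj(Q)\,h.
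\]
Their eleven coefficients are $\SL(5)$-invariant polynomials in $(f,g,h)$. The next lemma is proved by the standard method known as Igusa's criterion.

\begin{lemma}\label{lem:invariants}
The image of the map $(f,g,h)\mapsto(\Delta,\delta)\in\CC^{11}$ contains every point where $\Delta$ or $\delta$ is squarefree. Every $\SL(5)$-invariant polynomial $\Phi(f,g,h)$ which is even in $h$ is a polynomial in the coefficients of $\Delta$ and $\delta$.
\end{lemma}
\begin{proof}
Let $\Delta=l_0\cdots l_4$ be squarefree, with a fixed factorisation into linear forms. By simultaneous diagonalisation, every $Q$ with determinant $\Delta$ is $\SL(5)$-equivalent to $\operatorname{diag}(l_0,\dots,l_4)$. For this matrix, $\delta=\sum h_i^2\,\Delta/l_i$. The forms $\Delta/l_i$ are a basis of the binary quartics. So every $\delta$ occurs, and it determines the $h_i$ up to sign. An even number of sign changes is realised in $\SL(5)$, and $h\mapsto-h$ changes all five signs. Hence $\Phi$ is constant on the fibre over $(\Delta,\delta)$. It follows that $\Phi$ is the pullback of a rational function $\psi$ on $\CC^{11}$.

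Next, let $\delta=l_1\cdots l_4$ be squarefree and let $\Delta$ be arbitrary. Choose linear forms $c_1,\dots,c_4$ such that $\Delta+\sum c_i^2\,\delta/l_i$ vanishes at the four roots of $\delta$, and write this quintic as $l_0\delta$. Then $(\Delta,\delta)$ is realised by
\[
h=x_0,\qquad Q=\begin{pmatrix}l_0&c^T\\ c&\operatorname{diag}(l_1,\dots,l_4)\end{pmatrix}.
\]
Thus the image contains the complement of a closed subset of codimension two. If $\psi$ had a polar divisor, the image would contain a general point of it, and $\Phi$ would not be regular. So $\psi$ is a polynomial.
\end{proof}

\begin{proposition}\label{prop:binary}
Let $0<t<1$. A point of $\cR$ is $t$-semistable if and only if $\Delta$ and $\delta$ are non-zero and
\begin{equation}\label{eq:binary}
\frac{1-t}{5}\ord_z\Delta+\frac t4\ord_z\delta\leq\frac12\qquad\text{for all }z\in\PP^1.
\end{equation}
\end{proposition}
\begin{proof}
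The sections of $\cO(a,b)$ are the polynomials of bidegree $(2a,b)$ in $((f,g),h)$ which are invariant under the action of $\SL(2)$ on $(f,g)$. To test semistability, we may take $b$ even. The forms $\Delta$ and $\delta$ have bidegrees $(5,0)$ and $(4,2)$. So, by Lemma \ref{lem:invariants}, the $\SL(5)$-invariant sections are the $\SL(2)$-invariant polynomials in $(\Delta,\delta)$ of bidegree
\[
\Big(\frac{2(a-b)}5,\frac b2\Big)=2a\Big(\frac{1-t}5,\frac t4\Big).
\]
Hence a point is $t$-semistable if and only if it defines an $\SL(2)$-semistable point of $\PP^5\times\PP^4$ for the polarisation $(\frac{1-t}5,\frac t4)$. With these weights, the roots of $\Delta$ and $\delta$ have total weight $1$. By the Hilbert--Mumford criterion, semistability means that no point of $\PP^1$ carries more than half of this weight.
\end{proof}

We call $\beta$ a \emph{wall} if the set of K-semistable pairs is not constant near $\beta$.

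\begin{corollary}[Wall crossings]\label{cor:walls}
The walls in $(0,1)$ are the six values of $\beta$ in the table below. At each of them, \eqref{eq:binary} is an equality exactly when $(\ord_z\Delta,\ord_z\delta)$ is $(i,j)$ or $(5-i,4-j)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(i,j)&(3,0)&(3,1)&(4,0)&(5,0)&(4,1)&(5,1)\\\hline
t&\frac16&\frac27&\frac38&\frac12&\frac6{11}&\frac23\\
\beta&\frac67&\frac34&\frac23&\frac6{11}&\frac12&\frac38
\end{array}
\]
In particular, the first wall is $\beta=\frac67$. As $\beta$ decreases through it, the orders $(2,4)$ cease to be allowed and the orders $(3,0)$ become allowed. On the wall, both are allowed.
\end{corollary}
\begin{proof}
We use Theorem \ref{thm:main} and Proposition \ref{prop:binary}. For $0\leq i\leq5$ and $0\leq j\leq4$, the function $(1-t)\frac i5+t\frac j4$ takes the value $\frac12$ on $(0,1)$ if and only if $\frac12$ lies strictly between $\frac i5$ and $\frac j4$. This means that $(i,j)$ or $(5-i,4-j)$ belongs to $\{3,4,5\}\times\{0,1\}$. The value is then taken only at $t=\frac{4i-10}{4i-5j}$, which gives the table.

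It remains to see that each entry is a wall. Choose $(\Delta,\delta)$ with orders $(i,j)$ at one point, and such that all other roots of $\Delta\delta$ are simple. Then $\delta$ is squarefree, so $(\Delta,\delta)$ comes from a point of $\cR$ by Lemma \ref{lem:invariants}. This point is $t$-semistable if and only if $t\geq\frac{4i-10}{4i-5j}$.
\end{proof}

\begin{remark}\label{rem:A4}
The wall $t=\frac12$, that is $1-\beta=\frac5{11}$, does not appear in \cite[\S6.3]{Pap22} or \cite[Theorem 1.3]{MPZ24}. It lies outside the range $\beta>\frac34$ and does not affect the isomorphisms stated there. For an explicit example, take
\[
f=2x_0x_4+2x_1x_3+x_2^2,\qquad g=2x_1x_4+2x_2x_3,\qquad h=x_0.
\]
Then $\Delta=u^5$ and $\delta=v^4$, so this point is $t$-semistable exactly when $t=\frac12$. The surface has Segre symbol $[5]$, and hence an $\mathbf{A}_4$ singularity \cite[\S8.6]{Dol12}.
\end{remark}

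\end{document}
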